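\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\nc}{{\rm NC}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title{Curvature of planar noncrossing partition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a set of at least seven points in the plane, not in convex
position. We prove that the orthoscheme complex of the lattice of
noncrossing partitions of $P$ is CAT(0) if and only if some line contains
all but at most one of the points. For convex position the question is the
Brady--McCammond conjecture, which we do not settle. There we obtain the
sharp lower bound for the length of a loop with full rotational symmetry.
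\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $P$ be a set of $n$ points in the plane. A partition of $P$ is
\emph{noncrossing} if the convex hulls of its blocks are pairwise disjoint.
Under refinement these partitions form a lattice $\nc(P)$, studied by Cohen,
Dougherty, Harsh and Martin \cite{CDHM}. We say that $P$ is in \emph{convex
position} if each of its points is a vertex of its convex hull. In that case
$\nc(P)$ is the lattice $\nc_n$ of Kreweras \cite{Kr}, the type $A$ member of
the family of lattices $\nc_W$ attached to finite Coxeter groups.

The lattices $\nc_W$ are shellable, by a theorem of Athanasiadis, Brady and
Watt \cite{ABW}, so their topology is well understood. Less is known about
their geometry. Brady and McCammond \cite{BM} put a piecewise Euclidean
metric, the \emph{orthoscheme metric}, on the order complex $|L|$ of a graded
poset $L$. They conjectured that $|\nc_n|$ is CAT(0) for every $n$, which
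would imply that braid groups are CAT(0). The conjecture was proved for
$n \le 5$ in \cite{BM}, for $n = 6$ by Haettel, Kielak and Schwer \cite{HKS}
and for $n = 7$ by Jeong \cite{Je}. Dougherty and Root \cite{DR} recently
asked whether the lattices $\nc(P)$, for sets $P$ on the boundary of a convex
polygon, can help in understanding $|\nc_n|$. Our main result decides the
curvature question for all sufficiently large planar sets other than those
in the conjecture.

\begin{theorem}
Suppose that $n \ge 7$ and that $P$ is not in convex position. Then
$|\nc(P)|$ is CAT(0) if and only if some line contains at least $n-1$ points
of $P$.
\label{thm:main}
\end{theorem}

We were not able to prove or disprove the conjecture itself, and the results
here are much more modest. The conjecture amounts to the absence of closed
geodesics shorter than $2\pi$ in certain spherical complexes $\Delta(\nc_n)$
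(see Section \ref{pre}). For every $n$ we exclude the most symmetric
candidates.

\begin{theorem}
Let $n \ge 4$ and let $\rho$ generate the rotation group of the regular
$n$-gon. Then $\rho$ moves every point of $\Delta(\nc_n)$ by a distance of at
least $2\pi/(n-1)$. This distance is attained when $\rho$ is the rotation by
one step.
\label{thm:rot}
\end{theorem}

Section \ref{pre} collects the necessary background. In Section \ref{hex} we
find a short closed geodesic for most sets of five points (Lemma
\ref{lem:hex}) and deduce Theorem \ref{thm:main}. This geodesic is a hexagon
of the kind that Brady and McCammond \cite{BM} call a short spindle and use
for the types $D_4$ and $F_4$. In Section \ref{rot} we derive Theorem
\ref{thm:rot} from an inequality valid for all bounded graded posets, which
also applies to every irreducible $W$ (Corollary \ref{cor:W}).

\section{Preliminaries}
\label{pre}

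\noindent
{\bf Orthoscheme complexes.}
Let $L$ be a finite poset with minimum $\hat{0}$ and maximum $\hat{1}$,
equipped with a strictly increasing rank function $r: L \to \ZZ$ such that
$r(\hat{0}) = 0$. Set $N = r(\hat{1})$. For $L = \nc(P)$ the rank of a
partition is $n$ minus its number of blocks. Since $\nc(P)$ need not be
graded, we allow maximal chains to skip ranks.

Let $v_i = e_1 + \cdots + e_i \in \RR^N$. The \emph{orthoscheme complex}
$|L|$ is the order complex of $L$ in which each simplex has the Euclidean
metric obtained by placing its vertex $\sigma$ at $v_{r(\sigma)}$. It carries
the induced length metric. The \emph{diagonal link} $\Delta(L)$ is the link
of the edge $\hat{0} < \hat{1}$. Thus $\Delta(L)$ is the order complex of
$L - \{\hat{0}, \hat{1}\}$, with a piecewise spherical metric. If $L$ is a
Boolean lattice then $|L|$ is the unit cube, with coordinates indexed by the
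atoms, and $\Delta(L)$ is the unit sphere in the hyperplane where the
coordinates sum to zero.

Let $\bar{v}_i$ be the component of $v_i$ orthogonal to $v_N$. For $i \le j$
we have $(\bar{v}_i, \bar{v}_j) = i(N-j)/N$. Hence an edge of $\Delta(L)$
between ranks $i < j$ has length
\begin{equation}
\arccos \sqrt{\frac{i(N-j)}{j(N-i)}}.
\label{eq:edge}
\end{equation}
Modulo $v_k$, the vectors $v_i$ with $i < k$ are orthogonal to those with
$i > k$. This has two consequences for $\hat{0} < \sigma < \hat{1}$. The link
of the edge $\hat{0} < \sigma$ in $|L|$ is a spherical join with one factor
equal to $\Delta([\hat{0}, \sigma])$, and the link of the vertex $\sigma$ in
$\Delta(L)$ is the spherical join
\begin{equation}
\Delta([\hat{0}, \sigma]) * \Delta([\sigma, \hat{1}]).
\label{eq:join}
\end{equation}
Ranks in an interval are measured from its minimum.

\medskip
\noindent
{\bf Curvature.}
Our reference is the book of Bridson and Haefliger \cite{BH}. By a
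\emph{closed geodesic} we mean a nonconstant closed curve which is locally
length minimizing. An edge path in a piecewise spherical complex is locally
minimizing at a vertex if and only if its two directions there are at
distance at least $\pi$ in the link. In a spherical join, two points of the
same factor are at distance $\min(d, \pi)$, where $d$ is their distance in
that factor.

\begin{lemma} {\rm (\cite[Chapters II.1, II.5 and II.11]{BH})}
\begin{enumerate}
\item[(i)] In a finite CAT(0) piecewise Euclidean complex, the link of a face
contains no closed geodesic of length less than $2\pi$.
\item[(ii)] If two complete CAT(0) spaces are glued by an isometry between
nonempty closed convex subsets, then the result is CAT(0) and contains both
spaces as convex subsets.
\end{enumerate}
\label{lem:BH}
\end{lemma}

\medskip
\noindent
{\bf Islands.}
A nonempty subset $Q \subseteq P$ is an \emph{island} if
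$\conv(Q) \cap P = Q$. An island of an island of $P$ is an island of $P$.

\begin{lemma}
\begin{enumerate}
\item[(i)] If $I \subseteq J$ are islands and $|I| \le k \le |J|$ then there
is an island $Q$ with $k$ points such that $I \subseteq Q \subseteq J$.
\item[(ii)] If $Q$ is an island and $\Delta(\nc(Q))$ contains a closed
geodesic of length less than $2\pi$ then $|\nc(P)|$ is not CAT(0).
\end{enumerate}
\label{lem:island}
\end{lemma}
\begin{proof}
If $I \ne J$ then $\conv(I) \ne \conv(J)$, so some vertex of $\conv(J)$ is
not in $I$. Deleting it from $J$ leaves an island, and (i) follows by
induction.

For (ii), let $\sigma$ be the partition whose only non-singleton block is
$Q$. It is noncrossing, and $[\hat{0}, \sigma]$ is isomorphic to $\nc(Q)$ as
a ranked poset. So $\Delta(\nc(Q))$ is the link of the edge
$\hat{0} < \sigma$, or a join factor of this link. A closed geodesic in a
factor is a closed geodesic in the join, so Lemma \ref{lem:BH} (i) applies.
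\end{proof}

\section{Short hexagons and the proof of Theorem \ref{thm:main}}
\label{hex}

\begin{definition}
An obstruction is a set of five points in the plane, no four of them
collinear, whose convex hull is either a triangle, or a quadrilateral neither
of whose diagonals contains the fifth point.
\label{def:obs}
\end{definition}

We denote a partition by listing its non-singleton blocks.

\begin{lemma}
The points of an obstruction can be labeled $1, 2, 3, 4, o$ so that
$o \in \conv\{1,2,3,4\}$ and the partitions $123$, $234$ and $12|34$ are
noncrossing.
\label{lem:label}
\end{lemma}
\begin{proof}
Suppose first that the convex hull is a quadrilateral, and let $o$ be the
fifth point. The diagonals cut the quadrilateral into four closed triangles,
exactly one of which contains $o$. Label the corners cyclically so that this
triangle has $41$ as a side. Then $o$ lies in neither of the triangles $123$
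and $234$, and the labeling has the required properties.

Now let the convex hull be a triangle $ABC$, and let $p, q$ be the other two
points. Suppose that one of them is on the boundary, say $p$ on the side
$AB$. Then $q$ is not on this side. If $q$ is not on the segment $pC$, then
it lies outside one of the closed triangles $pAC$ and $pBC$, say the latter,
and we take
\[ (1,2,3,4,o) = (A,p,B,C,q). \]
If $q$ is on the segment $pC$, we take
\[ (1,2,3,4,o) = (A,C,q,B,p). \]

Finally suppose that $p$ and $q$ are both interior points. If $q$ is on the
segment from $p$ to a corner, say $A$, then $p$ is interior to the triangle
$qBC$. So, after possibly exchanging $p$ with $q$ and renaming the corners,
we may assume that $q$ is interior to the triangle $pBC$. We then take
\[ (1,2,3,4,o) = (B,A,p,C,q). \]
In each of these three cases the sets $\conv\{1,2,3\}$ and $\conv\{2,3,4\}$
contain no further point, the segments $12$ and $34$ are disjoint, and
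$\conv\{1,2,3,4\}$ is the triangle $ABC$.
\end{proof}

\begin{lemma}
If $Q$ is an obstruction then $\Delta(\nc(Q))$ contains a closed geodesic of
length $6 \arccos(1/\sqrt{3})$, which is less than $2\pi$.
\label{lem:hex}
\end{lemma}
\begin{proof}
Label $Q$ as in Lemma \ref{lem:label}. The common refinement of two
noncrossing partitions is noncrossing, so $12$, $23$ and $34$ belong to
$\nc(Q)$. Consider the closed edge path
\[ 12 \ < \ 123 \ > \ 23 \ < \ 234 \ > \ 34 \ < \ 12|34 \ > \ 12. \]
By (\ref{eq:edge}) with $N = 4$, each of its six edges has length
$\arccos(1/\sqrt{3}) < \pi/3$. We use (\ref{eq:join}) to check that the path
is locally minimizing at each of its vertices $\sigma$.

If $\sigma$ has rank two, the two directions are distinct points of the
discrete space $\Delta([\hat{0}, \sigma])$. Their distance in the link is
therefore $\pi$.

If $\sigma$ has rank one, its link is $\Delta([\sigma, \hat{1}])$. This is a
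bipartite graph on the partitions of ranks two and three above $\sigma$, with
edges of length $\pi/3$. The two directions are two of the vertices $123$,
$234$ and $12|34$. A noncrossing partition above two of these has a block
containing $1, 2, 3, 4$, and hence also $o$, so it equals $\hat{1}$. Thus
the two vertices have no common neighbor. Any path between them has at least
four edges, and so has length greater than $\pi$.
\end{proof}

\begin{lemma}
Suppose that $n \ge 7$, that $P$ is not in convex position and that no line
contains $n-1$ points of $P$. Then some island of $P$ is an obstruction.
\label{lem:find}
\end{lemma}
\begin{proof}
Assume first that no three points of $P$ are collinear. Let $I$ be minimal
among the islands which are not in convex position. Some point of $I$ lies
inside a triangle spanned by vertices of $\conv(I)$. Any other vertex could
be deleted, so $\conv(I)$ is this triangle. If it had two interior points
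$p, q \in I$, then $q$ would lie in a triangle spanned by $p$ and two
corners, and the third corner could be deleted. Hence $|I| = 4$. By Lemma
\ref{lem:island} (i), $I$ lies in an island with five points. This island is
not in convex position and has no collinear triple, so it is an obstruction.

Assume now that a line $\ell$ contains three points $u, v, w$ of $P$, which
we take to be consecutive and in this order. Suppose that an open half-plane
$H$ bounded by $\ell$ contains at least two points of $P$. Both $\{u,v,w\}$
and $\{u,v,w\} \cup (P \cap H)$ are islands, so there is an island
$Q = \{u,v,w,p,q\}$ with $p, q \in H$. No four points of $Q$ are collinear,
and $v$ lies in the relative interior of a side of $\conv(Q)$. Hence $Q$ is
an obstruction.

In the remaining case exactly two points $p, q$ of $P$ lie off $\ell$, one on
each side. Let $z$ be the point where the segment $pq$ meets $\ell$. Since
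$\ell$ contains at least five points of $P$, one of the two closed rays of
$\ell$ from $z$ contains at least three. Let $a, b, c$ be the first three
along this ray. The convex hull of $\{a,b,c,p,q\}$ is the triangle $pqc$,
which meets $\ell$ in the segment $zc$. This set is therefore an island, and
it is an obstruction.
\end{proof}

\begin{lemma}
If some line contains at least $n-1$ points of $P$ then $|\nc(P)|$ is CAT(0).
\label{lem:pencil}
\end{lemma}
\begin{proof}
If $P$ is collinear then $\nc(P)$ is Boolean and $|\nc(P)|$ is a cube.
Otherwise let $a_1,\dots,a_m$ be the points on the line, in order, and let
$p$ be the remaining point. A noncrossing partition is obtained by dividing
the $a_i$ into intervals and then either adding $p$ to one interval or
leaving it as a singleton.

Let $B_j$ be the set of noncrossing partitions in which $p$ is a singleton or
shares a block with $a_j$. This is a Boolean lattice with atoms
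$a_1a_2,\dots,a_{m-1}a_m$ and $pa_j$. So $|B_j|$ is a unit cube, with
corresponding coordinates $x_1,\dots,x_{m-1}$ and $s$. Every chain of
$\nc(P)$ lies in some $B_j$: if $p$ is not always a singleton, choose $a_j$
in the smallest non-singleton block containing $p$. Hence these cubes cover
$|\nc(P)|$.

Since blocks meet the line in intervals, $B_i \cap B_{j+1} \subseteq B_j$ for
$i \le j$. Consequently
\[ \big( |B_1| \cup \cdots \cup |B_j| \big) \cap |B_{j+1}| \ = \
   |B_j \cap B_{j+1}|. \]
In each of the cubes $|B_j|$ and $|B_{j+1}|$ the right-hand side is the
convex set $\{s \le x_j\}$, and the two copies are identified by the identity
map in coordinates. Lemma \ref{lem:BH} (ii) now shows, by induction on $j$,
that $|B_1| \cup \cdots \cup |B_j|$ is CAT(0) and contains $|B_j|$ as a
convex subset.
\end{proof}

\vspace{0.1in}
\noindent
\emph{Proof of Theorem \ref{thm:main}.}
One implication is Lemma \ref{lem:pencil}. For the other, suppose that no
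line contains $n-1$ points of $P$. By Lemma \ref{lem:find} some island is an
obstruction. Lemmas \ref{lem:hex} and \ref{lem:island} (ii) then show that
$|\nc(P)|$ is not CAT(0).
\qed

\medskip
The hypothesis $n \ge 7$ entered only in the last paragraph of the proof of
Lemma \ref{lem:find}. For the other two paragraphs $n \ge 5$ is enough. The
last case cannot arise if $P$ has no collinear triple. Nor can it arise if
$P$ lies on the boundary of its convex hull, since a line through three
points of $P$ then supports the hull. This gives the following statement,
which covers the configurations of \cite{DR}.

\begin{corollary}
If $P$ has no three collinear points, or lies on the boundary of $\conv(P)$,
then Theorem \ref{thm:main} holds for all $n \ge 5$. \qed
\end{corollary}

\section{Proof of Theorem \ref{thm:rot}}
\label{rot}

The proof of the next theorem applies Wirtinger's inequality along an Euler
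circuit. This device comes from the spectral theory of metric graphs; see
Kurasov and Naboko \cite{KN}.

\begin{theorem}
Let $L$ be a finite bounded graded poset of rank $N \ge 2$ and let $\varphi$
be an automorphism of $L$ which fixes only $\hat{0}$ and $\hat{1}$. Then
$d(x, \varphi x) \ge 2\pi/N$ for every $x \in \Delta(L)$.
\label{thm:gen}
\end{theorem}
\begin{proof}
Sending each vertex of rank $k$ to $\bar{v}_k / |\bar{v}_k|$ defines a
$\varphi$-invariant map
\[ h: \Delta(L) \to \Big\{ (h_1,\dots,h_N) : h_1 \ge \cdots \ge h_N, \
   \sum h_k = 0, \ \sum h_k^2 = 1 \Big\} \]
which is isometric on each simplex. For $1 \le k < N$, the set where
$h_k > h_{k+1}$ is the disjoint union of the open stars of the vertices of
rank $k$.

We may assume that $\tau = d(x, \varphi x)$ is finite. Take a shortest path
from $x$ to $\varphi x$, parametrized by arc length on $[0, \tau]$, and let
$h_k(t)$ denote the coordinates of its image under $h$. These are Lipschitz
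functions with $h_k(0) = h_k(\tau)$ and $\sum h_k'(t)^2 = 1$ almost
everywhere. If $h_k > h_{k+1}$ held along the whole path, then the path would
stay in the open star of one vertex of rank $k$, and $\varphi$ would fix that
vertex. So for every $k < N$ there is a time $t_k$ with
$h_k(t_k) = h_{k+1}(t_k)$. In particular $\tau > 0$, since the coordinates of
$h(x)$ are not all equal.

Take $N$ copies of the circle $\RR / \tau\ZZ$, and for each $k < N$ identify
the point $t_k$ of the $k$th copy with the point $t_k$ of the next. The
result is a connected metric graph of total length $N\tau$ in which all
degrees are even, and the functions $h_k$ combine to a continuous function on
it. Following an Euler circuit we obtain a Lipschitz function $f$ on a circle
of length $N\tau$ such that
\[ \int f = 0, \qquad \int f^2 = \tau, \qquad \int (f')^2 = \tau. \]
Wirtinger's inequality gives $\int (f')^2 \ge (2\pi/N\tau)^2 \int f^2$, that
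is, $N\tau \ge 2\pi$.
\end{proof}

Let $W$ be a finite real reflection group of rank $N$, acting on $\RR^N$, and
let $\gamma$ be a Coxeter element. The reflection length $l_T(w)$ of
$w \in W$ is the codimension of its fixed space $F(w)$, and
$\nc_W(\gamma)$ consists of those $w$ with $l_T(w) + l_T(w^{-1}\gamma) = N$;
see \cite[Section 2]{ABW}.

\begin{corollary}
If $W$ is irreducible and $N \ge 2$ then conjugation by $\gamma$ moves every
point of $\Delta(\nc_W(\gamma))$ by at least $2\pi/N$.
\label{cor:W}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:gen} it is enough to show that an element
$w \in \nc_W(\gamma)$ which commutes with $\gamma$ equals $1$ or $\gamma$.
Set $u = \gamma w^{-1}$. The map $\gamma - 1$ is invertible, preserves $F(w)$
and agrees with $u - 1$ on $F(w)$. Hence $F(w)$ is contained in the image
$F(u)^\perp$ of $u - 1$. Both spaces have dimension $N - l_T(w)$, so they are
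equal.

The roots in shortest reflection factorizations of $u$ and $w$ span
$F(u)^\perp$ and $F(w)^\perp$ respectively, and these spaces are orthogonal.
Together the two factorizations give a shortest factorization of $\gamma$.
Its reflections generate $W$, because the Hurwitz action is transitive on
such factorizations \cite[Proposition 1.6.1]{Be} and preserves the subgroup
that they generate. Since $W$ is irreducible, $u = 1$ or $w = 1$.
\end{proof}

\begin{example} {\rm
Let $n \ge 4$, $N = n-1$ and $\tau = 2\pi/N$. For $j \in \ZZ$ let $\epsilon_j$
be the atom of $\nc_n$ which joins $j$ and $j+1$ modulo $n$. For $t$ outside
a discrete subset of $\RR$, the set
\[ J(t) = \{ j \in \ZZ : |t - j\tau| \le \pi \} \]
consists of $N$ consecutive integers. The atoms $\epsilon_j$ with
$j \in J(t)$ generate a Boolean sublattice of rank $N$. Let $c(t)$ be the
point of its diagonal link with coordinates
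\[ \sqrt{2/N} \, \cos(t - j\tau), \qquad j \in J(t). \]
Since $N \ge 3$, these numbers have sum zero, and both they and their
derivatives have sum of squares one.

At an exceptional time one atom is replaced by another, and both carry the
smallest coordinate $-\sqrt{2/N}$. The vertices of the smallest simplex
containing the point are joins of atoms with larger coordinates, so the two
one-sided limits agree. Thus $c$ extends to a continuous path of unit speed
in $\Delta(\nc_n)$. The rotation by one step sends $\epsilon_j$ to
$\epsilon_{j+1}$, and hence sends $c(t)$ to $c(t + \tau)$. \qed
}
\label{ex:loop}
\end{example}

\vspace{0.1in}
\noindent
\emph{Proof of Theorem \ref{thm:rot}.}
A partition of $\ZZ/n\ZZ$ fixed by $\rho$ is invariant under all
translations, so it is the partition into cosets of a subgroup. The cosets of
a proper nontrivial subgroup cross each other. Hence $\rho$ fixes only
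$\hat{0}$ and $\hat{1}$ in $\nc_n$, and Theorem \ref{thm:gen} gives the lower
bound. Example \ref{ex:loop} shows that it is attained.
\qed

\begin{corollary}
Let $n \ge 4$ and let $c: \RR/\ZZ \to \Delta(\nc_n)$ be a loop such that
$c(t + 1/n) = \rho \, c(t)$ for all $t$, where $\rho$ generates the rotation
group. Then the length of $c$ is at least $2\pi n/(n-1)$, and this value is
attained by a closed geodesic.
\end{corollary}
\begin{proof}
The bound follows by applying Theorem \ref{thm:rot} to $n$ consecutive arcs.
The path of Example \ref{ex:loop} closes up after length $n\tau$. By the same
theorem each of its arcs of length $\tau$ is minimizing, so it is a closed
geodesic.
\end{proof}

\end{document}
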